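\documentclass[headsepline=true]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\title{A direct proof of the modularity criterion for the Bloch--Okounkov $q$-bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bd}{\boldsymbol{\partial}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bDelta}{\bar\Delta}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

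\begin{document}
\maketitle

\begin{abstract}
Van Ittersum proved that a shifted symmetric polynomial has a modular $q$-bracket exactly when it is harmonic up to an element with vanishing $q$-bracket. We give a short proof which assumes only classical facts about Eisenstein series. The Bloch--Okounkov theorem and Zagier's formula for the $E_2$-derivative of a $q$-bracket are both read off from one infinite product, and the criterion then follows from one commutation relation.
\end{abstract}

\section{Introduction}
A theta series with a homogeneous polynomial as coefficient is modular if that polynomial is harmonic \cite{Sch39}. There is a counterpart of this fact in which the lattice is replaced by the set $\mathscr{P}$ of partitions, and the theta series by the \emph{$q$-bracket}
\[\langle f\rangle_q=\frac{\sum_{\lambda\in\mathscr{P}}f(\lambda)\,q^{|\lambda|}}{\sum_{\lambda\in\mathscr{P}}q^{|\lambda|}}\qquad (f:\mathscr{P}\to\q).\]
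The polynomials are now the shifted symmetric polynomials, which form a graded subring $\Lambda^*$ of the Bloch--Okounkov ring $\R$, and the Laplacian is an operator $\Delta$ on $\R$. These objects, and the space $\mathcal{H}\subset\Lambda^*$ of harmonic elements, are defined in Section~\ref{sec:ssp}.

Let $E_k$ be the Eisenstein series of weight $k$ with constant term $1$. We call the elements of $\widetilde M=\q[E_2,E_4,E_6]$ \emph{quasimodular} and those of $M=\q[E_4,E_6]$ \emph{modular}. Thus $M$ is the kernel of the derivation $\dd=12\,\partial/\partial E_2$. The first half of the following statement is due to Bloch and Okounkov \cite{BO00}, the second to Zagier \cite[Equation~(37)]{Zag16}.

\begin{proposition}\label{prop:equiv}
If $f\in\R$ has weight $n$, then $\langle f\rangle_q$ is quasimodular of weight $n$, and $\dd\langle f\rangle_q=\langle\Delta f\rangle_q$.
\end{proposition}

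Our subject is the criterion of van Ittersum \cite[Theorem~2]{vI18}:

\begin{theorem}\label{thm:main}
An element $f\in\Lambda^*$ has a modular $q$-bracket if and only if $f=h+k$ for some $h\in\mathcal{H}$ and some $k\in\Lambda^*$ with $\langle k\rangle_q=0$.
\end{theorem}

We know of two earlier proofs. The one in \cite{vI18} takes Proposition~\ref{prop:equiv} from \cite{Zag16}, where $q$-brackets are determined recursively by an identity involving the Jacobi theta series. It goes on to establish a harmonic decomposition of $\Lambda^*$, and ends by comparing depths of quasimodular forms. The one in \cite[Section~4]{vI21} applies to other algebras as well; it relies on the Bloch--Okounkov $n$-point functions and on a theory of Taylor coefficients of meromorphic quasi-Jacobi forms. For quasimodularity alone there is also a recent proof by bosonic traces and quasi-elliptic functions \cite{HM26}.

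The proof below includes a proof of Proposition~\ref{prop:equiv}. It needs no transformation law of a theta function, no recursion for $q$-brackets, no harmonic decomposition and no notion of depth. The main observation is that a shifted symmetric polynomial extends to a \emph{translation invariant} polynomial function of sets of integers. Its $q$-bracket can therefore be computed by summing over sets in which each integer is present or absent independently of the others. This sum is a product, and its logarithm is linear in derivatives of Eisenstein series of level one. Both halves of Proposition~\ref{prop:equiv} are visible in this formula (Section~\ref{sec:product}). Theorem~\ref{thm:main} then takes one paragraph (Section~\ref{sec:harmonic}); a reader who grants Proposition~\ref{prop:equiv}, as is done in \cite{vI18}, can skip Section~\ref{sec:product}.

Several ingredients are borrowed. Products of this kind, and the expansion of their logarithms, go back to \cite{Dij95,KZ95} and \cite{BO00}, where a constant term in an auxiliary variable still has to be extracted. The shift formula~\eqref{eq:shift} and the alternating sum over half-integral shifts come from \cite{Zag16}. Modular anomalies are described by first order operators in the coupling constants in \cite{Dij97}, and derivatives of Eisenstein series are the building blocks for a different algebra in \cite{vI20}. The correction step in Section~\ref{sec:harmonic} is one factor of the classical projector onto lowest weight vectors for $\sltwo$ \cite{Low64}; the projection onto $\mathcal H$ also appears in \cite{vI21}. What we have not found in the literature is the closed formula for the $q$-bracket given by Lemmas~\ref{lem:invariant} and~\ref{lem:product}, and the derivation of Zagier's formula from it.

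\section{Shifted symmetric polynomials}\label{sec:ssp}
Let $\R=\q[Q_1,Q_2,\ldots]$ and $\Lambda^*=\q[Q_2,Q_3,\ldots]$ be polynomial rings, where $Q_k$ has weight $k$, and put $Q_0=1$. On any graded ring, a subscript indicates the weight and $W$ denotes multiplication by the weight. Elements of $\R$ are evaluated at a partition $\lambda=(\lambda_1,\lambda_2,\ldots)$ by means of the Laurent expansion
\[\sum_{k\geq0}Q_k(\lambda)\,z^{k-1}=\sum_{i\geq1}e^{(\lambda_i-i+1/2)z}\qquad(0<z<2\pi).\]
In particular, $Q_1(\lambda)=0$ and $Q_2(\lambda)=|\lambda|-\frac1{24}$. Writing $d_k=\partial/\partial Q_{k+1}$, set
\[\bd=\sum_{k\geq0}Q_kd_k,\qquad \DD=\sum_{k,\ell\geq0}\binom{k+\ell}{k}Q_{k+\ell}\,d_kd_\ell,\qquad \Delta=\tfrac12(\DD-\bd^2).\]
These operators lower the weight by $1$, $2$ and $2$ respectively, and satisfy
\begin{equation}\label{eq:comm}
[\bd,Q_1]=1,\quad [\bd,Q_2]=Q_1,\quad [\DD,Q_1]=2\bd,\quad [\DD,Q_2]=2W,\quad [\bd,\DD]=0.
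\end{equation}
The first four relations are the Leibniz rule. The last is Pascal's rule: as $[\bd,d_k]=-d_{k+1}$, the coefficient of $Q_{k+\ell-1}d_kd_\ell$ in $[\bd,\DD]$ is $\binom{k+\ell}{k}-\binom{k+\ell-1}{k-1}-\binom{k+\ell-1}{k}=0$. From \eqref{eq:comm} we get
\begin{equation}\label{eq:commDelta}
[\Delta,Q_1]=0,\qquad [\Delta,Q_2]=W-\tfrac12-Q_1\bd.
\end{equation}

\begin{definition}
For $f\in\Lambda^*$, let $\bDelta f\in\Lambda^*$ be the result of setting $Q_1=0$ in $\Delta f$. The space of \emph{harmonic} elements is $\mathcal{H}=\ker\bDelta$.%
\footnote{This is the definition in \cite[Section~4]{vI18}. One has to set $Q_1=0$, since $\Delta$ itself is injective on $\Lambda^*_n$ for $n\geq4$ \cite{Seg26}.}
\end{definition}

We now evaluate $\R$ on sets of integers. Let $\mathscr{X}$ consist of all $X\subset\z$ whose symmetric difference $X\triangle X_0$ with $X_0=\z_{<0}$ is finite, and put
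\begin{equation}\label{eq:QX}
\sum_{k\geq0}Q_k(X)\,z^{k-1}=\sum_{x\in X}e^{xz}\qquad(0<z<2\pi).
\end{equation}
For $X_0$ this series is $1/(e^z-1)$, so $Q_k(X_0)=B_k/k!$, with Bernoulli numbers $B_1=-\frac12$, $B_2=\frac16,\ldots$. Listing the elements of $X\in\mathscr X$ in decreasing order, we can write $X=\{\lambda_i-i+c\mid i\geq1\}$ with $\lambda\in\mathscr P$ and $c=|X\setminus X_0|-|X_0\setminus X|$. This is a bijection between $\mathscr{X}$ and $\mathscr{P}\times\z$. The series \eqref{eq:QX} is $e^{(c-1/2)z}$ times the series for $\lambda$. Hence
\begin{equation}\label{eq:shift}
f(X)=\bigl(e^{(c-1/2)\bd}f\bigr)(\lambda)
\end{equation}
for $f=Q_k$, and so for all $f\in\R$, both sides being ring homomorphisms in $f$. In particular, $Q_1(X)=c-\frac12$ and $\sum_{x\in X\triangle X_0}|x|=Q_2(X)-Q_2(X_0)=|\lambda|+\frac12c(c-1)$.

\begin{definition}
For $f\in\R$, let
\[S(f)=\sum_{X\in\mathscr{X}}f(X)\prod_{x\in X\triangle X_0}\bigl(-q^{|x|}\bigr)\qquad\text{and}\qquad\{f\}_q=\frac{S(f)}{S(Q_1)}.\]
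Both lie in $\q[[q]]$, as $S(Q_1)$ has constant term $-1$.
\end{definition}

\begin{lemma}\label{lem:invariant}
If $\bd f=0$, then $\langle f\rangle_q=\{Q_1f\}_q$.
\end{lemma}
\begin{proof}
By \eqref{eq:shift} we have $f(X)=f(\lambda)$, so that
\[S(Q_1f)=\sum_{c\in\z}(-1)^c(c-\tfrac12)\,q^{c(c-1)/2}\cdot\sum_{\lambda\in\mathscr{P}}f(\lambda)\,q^{|\lambda|}.\]
Divide by the same identity for $f=1$.
\end{proof}

\section{An infinite product}\label{sec:product}
We use the following classical facts \cite[Sections~2 and~5]{Zag08}. The series $E_2,E_4,E_6$ are algebraically independent; $E_k\in M_k$ for even $k\geq4$; and $D=q\frac{d}{dq}$ maps $\widetilde M_k$ to $\widetilde M_{k+2}$ and satisfies $[\dd,D]=W$.

For integers $a,b\geq0$, put $g_{a,b}=0$ if $a+b$ is even, and otherwise
\[g_{a,b}=\delta_{ab,0}\,\frac{B_{a+b+1}}{a+b+1}-2\sum_{m,n\geq1}n^am^bq^{mn}.\]
Then $g_{k-1,0}=g_{0,k-1}=B_kE_k/k$ for even $k$, and $g_{a+1,b+1}=Dg_{a,b}$. Therefore $g_{a,b}\in\widetilde M_{a+b+1}$. Moreover,
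\begin{equation}\label{eq:dg}
\dd g_{a,b}=ab\,g_{a-1,b-1}+\delta_{a+b,1},
\end{equation}
where the first term is absent if $ab=0$. Indeed, for $ab=0$ this says that $\dd(E_2/12)=1$ and $\dd E_k=0$ for $k\geq4$, and the step from $(a,b)$ to $(a+1,b+1)$ is
$\dd Dg_{a,b}=D\dd g_{a,b}+Wg_{a,b}=(ab+a+b+1)\,g_{a,b}$.

Take variables $t_0,t_1,\ldots$, give $t_a$ weight $a+1$, and set
\[\phi(x)=\sum_{a\geq0}t_ax^a,\qquad U=\exp\Bigl(\sum_{a\geq0}a!\,t_a\,Q_{a+1}\Bigr).\]
We regard $U$ as a formal power series in the $t_a$, and apply $S$, $\{\cdot\}_q$, $\DD$ and $\dd$ to such series coefficientwise. Up to non-zero factors, the coefficients in $U$ of the monomials of weight $n$ in the $t_a$ are exactly the monomials of weight $n$ in $\R$. Finally, write $\gamma_b\bigl(\sum_a c_ax^a\bigr)=\sum_a c_a\,g_{a,b}$.

\begin{lemma}\label{lem:product}
One has $\{U\}_q=t_0\,e^{\Phi}$, where $\displaystyle\Phi=\sum_{b\geq0}\frac{\gamma_b(\phi^{b+1})}{(b+1)!}$.
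\end{lemma}
\begin{proof}
By \eqref{eq:QX}, adding an element $x$ to $X$ multiplies $U(X)$ by $e^{\phi(x)}$. Each $X$ arises from $X_0$ by adding some non-negative integers and removing some negative ones. Hence
\[S(U)=U(X_0)\,(1-e^{t_0})\prod_{n\geq1}\bigl(1-q^ne^{\phi(n)}\bigr)\bigl(1-q^ne^{-\phi(-n)}\bigr).\]
The coefficient of the monomial $t_0$ is $S(Q_1)=-\prod_{n\geq1}(1-q^n)^2$. We divide by $t_0S(Q_1)$ and take logarithms, using
\[\log U(X_0)=-\frac{t_0}{2}+\sum_{a\geq1}\frac{B_{a+1}}{a+1}\,t_a,\qquad
\log\frac{e^{t_0}-1}{t_0}=\frac{t_0}{2}+\sum_{b\geq1}\frac{B_{b+1}}{b+1}\,\frac{t_0^{b+1}}{(b+1)!}.\]
The sum of these two series is the contribution to $\Phi$ of the constant terms of the $g_{a,0}$ and the $g_{0,b}$. The factors with $n\geq1$ give
\[-\sum_{m,n\geq1}\frac{q^{mn}}{m}\bigl(e^{m\phi(n)}+e^{-m\phi(-n)}-2\bigr)
=-\sum_{b\geq0}\,\sum_{m,n\geq1}m^bq^{mn}\,\frac{\phi(n)^{b+1}-(-1)^b\phi(-n)^{b+1}}{(b+1)!}.\]
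This is the rest of $\Phi$, because $n^a-(-1)^b(-n)^a$ is $2n^a$ for $a+b$ odd and $0$ for $a+b$ even.
\end{proof}

\begin{corollary}\label{cor:curly}
If $f\in\R_{n+1}$, then $\{f\}_q\in\widetilde M_n$ and $\dd\{f\}_q=\{\frac12\DD f\}_q$.
\end{corollary}
\begin{proof}
The coefficient of $x^a$ in $\phi^{b+1}$ has weight $a+b+1$, as does $g_{a,b}$. So in $\Phi$, and hence in $e^\Phi$, each monomial of weight $n$ in the $t_a$ has its coefficient in $\widetilde M_n$. This proves the first claim.

Let $\nabla$ be the derivation in the variables $t_a$ for which $\nabla\phi=\phi\phi'$, that is,
$\nabla t_a=\frac{a+1}{2}\sum_{k+\ell=a+1}t_kt_\ell$. By the definition of $\DD$,
\[\tfrac12\DD U=\tfrac12\sum_{k,\ell\geq0}(k+\ell)!\,t_kt_\ell\,Q_{k+\ell}\,U=\bigl(\tfrac12t_0^2+\nabla\bigr)U.\]
Equation~\eqref{eq:dg} says that $\dd\gamma_b(\psi)=b\,\gamma_{b-1}(\psi')+\delta_{b,0}\,\psi'(0)+\delta_{b,1}\,\psi(0)$. Taking $\psi=\phi^{b+1}$, we find
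\[\dd\Phi=t_1+\tfrac12t_0^2+\sum_{b\geq1}\frac{\gamma_{b-1}(\phi^{b-1}\cdot\phi\phi')}{(b-1)!}=t_1+\tfrac12t_0^2+\nabla\Phi.\]
As $\nabla t_0=t_0t_1$, it follows that
\[\dd\{U\}_q=t_0e^\Phi\,\dd\Phi=\bigl(\tfrac12t_0^2+\nabla\bigr)(t_0e^\Phi)=\bigl\{\bigl(\tfrac12t_0^2+\nabla\bigr)U\bigr\}_q=\{\tfrac12\DD U\}_q.\]
Comparing coefficients gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Consider the finite sum
\[\tilde f=\sum_{j\geq0}\frac{(-Q_1)^j}{j!}\,\bd^jf\ \in\R_n.\]
Then $\bd\tilde f$ telescopes to $0$, and $\tilde f\equiv f$ modulo $Q_1$. Since $Q_1$ vanishes on partitions and commutes with $\Delta$, replacing $f$ by $\tilde f$ changes neither $\langle f\rangle_q$ nor $\langle\Delta f\rangle_q$. So we may assume that $\bd f=0$. Now \eqref{eq:comm} gives $\frac12\DD(Q_1f)=Q_1\Delta f$ and $\bd\Delta f=0$. By Lemma~\ref{lem:invariant} and Corollary~\ref{cor:curly},
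\[\langle f\rangle_q=\{Q_1f\}_q\in\widetilde M_n\qquad\text{and}\qquad\dd\langle f\rangle_q=\{Q_1\Delta f\}_q=\langle\Delta f\rangle_q.\qedhere\]
\end{proof}

\section{Finding a harmonic representative}\label{sec:harmonic}
By \eqref{eq:commDelta} we have $[\bDelta,Q_2]=W-\frac12$ on $\Lambda^*$. Applying this $r\geq1$ times, and using that $\sum_{j=1}^r(n-2j-\frac12)=r(n-r-\frac32)$, we obtain
\begin{equation}\label{eq:step}
\bDelta^r(Q_2g)=Q_2\bDelta^rg+r(n-r-\tfrac32)\,\bDelta^{r-1}g\qquad(g\in\Lambda^*_{n-2}).
\end{equation}
The constant $r(n-r-\frac32)$ is never zero, as $n$ and $r$ are integers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:equiv} shows that, for $h\in\Lambda^*$, the series $\langle h\rangle_q$ is modular if and only if $\langle\bDelta h\rangle_q=0$. In particular, the condition in the theorem is sufficient.

Conversely, let $\langle f\rangle_q$ be modular. As the $q$-bracket preserves the weight and $M$ is graded, we may assume that $f\in\Lambda^*_n$. Every element of $\Lambda_n^*$ is killed by a power of $\bDelta$. Choose $h\in\Lambda^*_n$ and $r\geq0$ with
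\[\langle h\rangle_q=\langle f\rangle_q,\qquad\bDelta^{r+1}h=0,\]
and with $r$ as small as possible. Suppose that $r\geq1$, and put
\[h'=h-\frac{Q_2\bDelta h}{r(n-r-\frac32)}.\]
Then $\bDelta^rh'=0$ by \eqref{eq:step}. Since $\langle h\rangle_q$ is modular we have $\langle\bDelta h\rangle_q=0$, which means that $\bDelta h$ sums to zero over the partitions of each size. The same is then true of $Q_2\bDelta h$, because $Q_2$ depends only on the size. So $\langle h'\rangle_q=\langle f\rangle_q$, contradicting the minimality of $r$. Hence $r=0$, that is, $h\in\mathcal{H}$, and we take $k=f-h$.
\end{proof}

The harmonic decomposition \cite[Theorem~3]{vI18} was not needed, but it follows by iterating the next statement.

\begin{corollary}
For every $n$ one has $\Lambda^*_n=\mathcal{H}_n\oplus Q_2\Lambda^*_{n-2}$.
\end{corollary}
\begin{proof}
Repeating the step $h\mapsto h'$ makes any element of $\Lambda_n^*$ harmonic without changing it modulo $Q_2$. If $g\in\Lambda^*_{n-2}$ is non-zero and $r$ is minimal with $\bDelta^rg=0$, then $\bDelta^r(Q_2g)\neq0$ by \eqref{eq:step}, so $Q_2g\notin\mathcal{H}$.
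\end{proof}

\appendix
\section{Table of brackets up to weight $4$}
As an illustration, we list the values of $\langle f\rangle_q=\{Q_1\tilde f\}_q$ given by Lemma~\ref{lem:product}, simplified using $g_{a,b}=g_{b,a}$. Here $g_{1,0}=E_2/12$, $g_{2,1}=(E_2^2-E_4)/144$ and $g_{3,0}=-E_4/120$.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{lll}
f&\tilde f&\langle f\rangle_q\\\hline\hline
Q_2&Q_2-\frac12Q_1^2&-\frac12g_{1,0}=-\frac1{24}E_2\\
Q_2^2&Q_2^2-Q_1^2Q_2+\frac14Q_1^4&\frac54g_{3,0}-2g_{2,1}+\frac74g_{1,0}^2=\frac1{576}(2E_4-E_2^2)\\
Q_4&Q_4-Q_1Q_3+\frac12Q_1^2Q_2-\frac18Q_1^4&-\frac{11}{24}g_{3,0}+\frac12g_{2,1}-\frac38g_{1,0}^2=\frac1{5760}(2E_4+5E_2^2)\\\hline
\end{array}\]
For $h=Q_4$ one has $\bDelta h=-\frac12Q_2$, and the step of Section~\ref{sec:harmonic} with $r=2$ gives the harmonic element $Q_4+\frac12Q_2^2$. By the table, its $q$-bracket is the modular form $E_4/480$, in agreement with \cite[Appendix~A]{vI18}.

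\end{document}
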